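# A short proof of Landsberg's lower bound for the rank of matrix multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of Landsberg's $3n^2-o(n^2)$ lower bound for the rank of matrix multiplication, in its full rectangular form and with its explicit error term. The proof works over every field. Besides linear algebra, it uses only the fact that a regular bipartite graph has a perfect matching.

## 1. Introduction

Let $F$ be a field. The rank $R(n,n,m)$ of matrix multiplication is the least $r$ for which there is an identity

$$
XY=\sum_{\rho=1}^r u_\rho(X)\,v_\rho(Y)\,W_\rho
\qquad (X\in F^{n\times n},\ Y\in F^{n\times m}),
\tag{1}
$$

where $u_\rho,v_\rho$ are linear forms and $W_\rho\in F^{n\times m}$. Put $c_p=1+2p\binom{2p}{p-1}$, with $c_0=1$.

**Theorem** (Landsberg [8], for $F=\mathbb C$). *For all integers $m\ge1$ and $0\le p<n$,*

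$$
R(n,n,m)\ \ge\ \frac{2p+1}{p+1}\,nm+n^2-c_p\,n .
\tag{2}
$$

*In particular, $R(n,n,n)\ge 3n^2-o(n^2)$.*

We prove this over every field. The proof also shows that $c_p$ can be replaced by $4^p-1$ when $p\ge1$, and by $\binom{2p+1}{p}$ when $n\ge4^p$.

### Previous work

Bläser [1] proved $R(n,n,n)\ge\frac52n^2-3n$ over every field, and Shpilka [13] proved $3n^2-o(n^2)$ over $\mathbb F_2$. Landsberg's proof of (2) has three parts.

1. It imports from Landsberg and Ottaviani [10] the nonvanishing of a determinant, that of a *Koszul flattening*.
2. It combines an idea of Bläser with a lemma about polynomials on Grassmannians. This gives (2) with the larger constant $(2p+1)\binom{2p+1}{p}$.
3. It lowers the constant to $c_p$ by reducing the determinant to that of a block matrix of commutators.

Massarenti and Raviolo [12] analyse the commutator matrix further and obtain the constant $2\binom{2p}{p+1}-\binom{2p-2}{p-1}+2$ over $\mathbb C$. This is the best general constant I know of, and it is not improved here.

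The nonvanishing in part 1 is the main difficulty. The argument in [10] treats $n=p+1$. Derksen and Makam [4] extended this case to all fields, and Lovitz [11] has a short proof of it. Direct sums then cover the multiples of $p+1$. However, simply rounding $n$ down to such a multiple loses a term proportional to $m$, which the error term in (2) cannot absorb. Other values of $n$ have needed further arguments. The case $n=2p+1$ is settled in [11], and all $n\ge\binom{2p+1}{p}-1$ follow from the regularity and concavity theorems for blow-ups of matrix spaces [3].

### What is new

The main new step is the proof of Lemma 2, which replaces part 1. We evaluate the determinant on weighted cyclic shifts by $0,1,2,4,8,\dots$ places. The matrix then splits into blocks whose nonzero entries are *distinct indeterminates*. Nothing can cancel, so a perfect matching proves nonvanishing. This covers every $n\ge4^p$ at once, with no condition on divisibility or characteristic. For smaller $n$, the theorem follows from a classical dimension count (Lemma 3).

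Lemma 1 replaces parts 2 and 3. It applies Bläser's idea once, to all the variables together, and this already gives a constant at most $c_p$. Border rank, Grassmannians and the commutator matrix are not needed.

Several ingredients are borrowed. The exterior multiplication maps come from [10]. Selecting a monomial to make many products vanish is Bläser's idea, as used in [8]. The language of matrix spaces follows [3]. Shift matrices with consecutive step lengths appear in [9, 4]. The link between determinants and matchings is classical [5, 7].

The only result we quote is **König's theorem** [7], an immediate consequence of Hall's marriage theorem [6]: *a finite bipartite graph in which all vertices have the same positive degree has a perfect matching.*

## 2. The proof

An identity (1) remains valid over any extension field, so we may assume that $F$ is infinite. Then a nonzero polynomial over $F$ takes a nonzero value.

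Fix an identity (1) with $r$ minimal, so that no $u_\rho$ is zero. If all $u_\rho$ vanish at $X$, then $XY=0$ for all $Y$, so $X=0$. Hence the $u_\rho$ span the dual of $F^{n\times n}$. Taking $X=I_n$ shows that the $v_\rho$ have no common zero except $0$, and that the $W_\rho$ span $F^{n\times m}$.

If $Y$ is read column by column, the map $Y\mapsto XY$ has matrix $I_m\otimes X$, where $\otimes$ is the Kronecker product. So (1) says that

$$
I_m\otimes X=\sum_{\rho=1}^r u_\rho(X)\,B_\rho ,
\tag{3}
$$

where $B_\rho$, the matrix of $Y\mapsto v_\rho(Y)W_\rho$, has rank at most one.

### A lower bound from a space of low-rank matrices

**Lemma 1.** *Let $\mathcal L$ be a linear space of $d\times d$ matrices, each of rank at most $s$. If $F^{n\times n}\otimes\mathcal L$ contains an invertible matrix, then*

$$
r\ \ge\ \frac ds\,nm+n^2-dn .
$$

*Proof.* Renumber so that $u_1,\dots,u_{n^2}$ is a basis of the dual of $F^{n\times n}$, and let $X_1,\dots,X_{n^2}$ be the dual basis. Every element of $F^{n\times n}\otimes\mathcal L$ has the form

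$$
M=\sum_{j=1}^{n^2}X_j\otimes A_j,\qquad A_j\in\mathcal L .
$$

By hypothesis, $\det M$ is a nonzero polynomial of degree $dn$ in the coordinates of the $A_j$ with respect to a basis of $\mathcal L$. Pick one of its monomials. It involves at most $dn$ of the $A_j$, and it survives when all the other $A_j$ are set to zero. So we can choose an invertible $M$ for which at least $n^2-dn$ of the $A_j$ are zero.

By (3),

$$
I_m\otimes M=\sum_{\rho=1}^r B_\rho\otimes A'_\rho,
\qquad\text{where}\quad
A'_\rho=\sum_{j=1}^{n^2}u_\rho(X_j)A_j\in\mathcal L .
$$

The left side has rank $mnd$. Each summand on the right has rank at most $s$. At least $n^2-dn$ summands are zero, because $A'_\rho=A_\rho$ for $\rho\le n^2$. Therefore $mnd\le s\,(r-n^2+dn)$. ∎

### The space

Let $V=F^{2p+1}$, with basis $e_0,\dots,e_{2p}$. For a subset $S\subseteq\{0,\dots,2p\}$, let $e_S$ be the wedge product of the $e_i$, $i\in S$, in increasing order. Let $\mathcal L_p$ be the space of maps

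$$
K(a):\Lambda^pV\to\Lambda^{p+1}V,\qquad \omega\mapsto a\wedge\omega\qquad(a\in V),
$$

written as matrices in the bases $(e_S)$. They are square, of size $d=\binom{2p+1}{p}$.

If $a\ne0$, extend $a$ to a basis of $V$. The map $K(a)$ kills every $p$-fold wedge of these basis vectors that contains $a$, and there are $\binom{2p}{p}$ others. So every matrix in $\mathcal L_p$ has rank at most $s=\binom{2p}{p}$, and

$$
\frac ds=\frac{2p+1}{p+1}.
$$

**Lemma 2.** *If $n\ge4^p$, then $F^{n\times n}\otimes\mathcal L_p$ contains an invertible matrix.*

*Proof.* Put $w_0=0$ and $w_i=2^{i-1}$ for $1\le i\le2p$, and let $w(S)=\sum_{i\in S}w_i$. Then $0\le w(S)<4^p\le n$, and the binary digits of $w(S)$ determine $S\setminus\{0\}$. Hence distinct $p$-element sets $S$ have distinct values of $w(S)$ modulo $n$.

Index the standard basis of $F^n$ as $b_h$, $h\in\mathbb Z/n$. Take indeterminates $t_{i,h}$ and define

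$$
T_i\,b_h=t_{i,h}\,b_{h+w_i},
\qquad
M=\sum_{i=0}^{2p}T_i\otimes K(e_i).
$$

For $h\in\mathbb Z/n$ and $|S|=p$ we have

$$
M\bigl(b_{h+w(S)}\otimes e_S\bigr)
=\sum_{i\notin S}\pm\,t_{i,\,h+w(S)}\;\, b_{h+w(S\cup\{i\})}\otimes e_{S\cup\{i\}} .
$$

So, after permuting rows and columns, $M$ is block diagonal, with one $d\times d$ block $M_h$ for each $h$. The columns of $M_h$ are indexed by the $p$-element sets and its rows by the $(p+1)$-element sets. For $i\notin S$, its entry in row $S\cup\{i\}$ and column $S$ is $\pm t_{i,\,h+w(S)}$. All its other entries are zero.

Every row and every column of $M_h$ has exactly $p+1$ nonzero entries. By König's theorem, the permutation expansion of $\det M_h$ has a nonzero term. No indeterminate occurs twice in $M_h$, since the values $w(S)$ are distinct modulo $n$. Thus no two terms cancel, and $\det M_h\neq0$.

It follows that $\det M=\pm\prod_h\det M_h$ is a nonzero polynomial. Give the $t_{i,h}$ values in $F$ at which it does not vanish. ∎

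For example, when $p=1$,

$$
M_h=\begin{pmatrix}
-t_{1,h}&t_{0,h+1}&0\\
-t_{2,h}&0&t_{0,h+2}\\
0&-t_{2,h+1}&t_{1,h+2}
\end{pmatrix},
\qquad
\det M_h=t_{0,h+1}\,t_{1,h+2}\,t_{2,h}-t_{0,h+2}\,t_{1,h}\,t_{2,h+1}.
$$

Without the second subscripts, the two terms would cancel.

### Small matrices

The following bound is classical. See [2, Chapter 17] for stronger ones.

**Lemma 3.** $r\ge2nm-m$.

*Proof.* Each $u_\rho(xy^{\mathsf T})$ is a nonzero polynomial in $x,y\in F^n$. So there is a matrix $X$ of rank one with $u_\rho(X)\ne0$ for all $\rho$. The map $Y\mapsto XY$ has rank $m$. By (1), it is the injection

$$
F^{n\times m}\to F^r,\qquad Y\mapsto\bigl(u_\rho(X)v_\rho(Y)\bigr)_\rho ,
$$

followed by the surjection $F^r\to F^{n\times m}$, $z\mapsto\sum_\rho z_\rho W_\rho$. Its kernel therefore embeds in the kernel of the surjection, which gives $nm-m\le r-nm$. ∎

### Proof of the theorem

If $n\ge4^p$, Lemmas 1 and 2 give

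$$
r\ \ge\ \frac{2p+1}{p+1}\,nm+n^2-\binom{2p+1}{p}n .
\tag{4}
$$

For $p=0$, this is (2) for every $n$. Now let $p\ge1$. If $p<n\le4^p-1$, Lemma 3 gives

$$
r\ \ge\ \Bigl(2-\frac1n\Bigr)nm\ \ge\ \frac{2p+1}{p+1}\,nm\ \ge\ \frac{2p+1}{p+1}\,nm+n^2-(4^p-1)n .
$$

Both cases imply (2), because

$$
\binom{2p+1}{p}=\binom{2p}{p-1}+\binom{2p}{p}\ \le\ \sum_{j=0}^{2p-1}\binom{2p}{j}=4^p-1\ \le\ c_p .
$$

For the last inequality, note that the term $j=0$ equals $1$, the term $j=p$ equals $\frac{p+1}{p}\binom{2p}{p-1}\le2\binom{2p}{p-1}$, and each of the other $2p-2$ terms is at most $\binom{2p}{p-1}$.

Finally, let $m=n\ge2$ and $p=\lfloor\frac14\log_2n\rfloor$. Then $\binom{2p+1}{p}\le4^p\le\sqrt n$, so (4) gives

$$
R(n,n,n)\ \ge\ 3n^2-\frac{4n^2}{\log_2n}-n^{3/2}=3n^2-o(n^2).\qquad\blacksquare
$$
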